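\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator\lab{lab}

\title{The size of the largest component in 1-independent subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest component of a random subgraph of the hypercube in which each edge is present with probability at least $p$ and disjoint sets of vertices induce independent subgraphs.
Falgas-Ravry and Pfenninger conjectured that, for $p>1/2$, this component asymptotically contains at least a fraction $(1+\sqrt{2p-1})/2$ of the vertices.
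We prove that their conjecture holds if and only if $p>4-2\sqrt3$.
We also show that the optimal fraction is discontinuous at $4-2\sqrt3$, and that it equals $1-(1-p)^2/p$ on an interval ending at this point.
The proofs use Ramsey theory to pass to an infinite exchangeable model, where the components are governed by independent vertex labels.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Q_n$ be the graph on $\{0,1\}^n$ in which two vertices are adjacent when they differ in one coordinate.
Given a random spanning subgraph $G$ of a graph $K$, we call the edges of $G$ {\em open} and the other edges of $K$ {\em closed}.
We say that $G$ is {\em 1-independent} if the induced subgraphs $G[U]$ and $G[U']$ are independent whenever $U$ and $U'$ are disjoint sets of vertices.
We write $\M_p(K)$ for the class of 1-independent subgraphs of $K$ in which every edge is open with probability at least $p$.

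Such models arise when a percolation process is renormalized; see \cite{BBW,LSS}.
Their extremal behavior was first studied systematically by Balister and Bollob\'as \cite{BB}, and afterwards in \cite{BJSS,DFH,FP}.
In this paper we ask how small the largest component of a model in $\M_p(Q_n)$ can be. That is, we study
\[
\kappa(p):=\sup\Big\{c:\ \lim_{n\to\infty}\ \inf_{G\in\M_p(Q_n)}\P(G\text{ has a component with at least }c\,2^n\text{ vertices})=1\Big\}.
\]

If the edges are fully independent, a component of linear size appears as soon as $p>(1+\eps)/n$ \cite{AKS}.
The following example, the {\em two-state model}, shows that dependence changes the picture.
For $p>1/2$, let
\[
\theta(p):=\frac{1+\sqrt{2p-1}}{2}.
\]
Color the vertices independently, red with probability $\theta(p)$ and blue otherwise, and open the monochromatic edges.
Every edge is open with probability $p$, and so $\kappa(p)\le\theta(p)$.

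Falgas-Ravry and Pfenninger \cite{FP} showed that the two-state model asymptotically minimizes the largest component when the host graph is pseudorandom of large degree.
They conjectured that the same is true for the hypercube, namely that $\kappa(p)=\theta(p)$ for all $p>1/2$ \cite[Conjecture 1.18]{FP}.
Their method does not apply to $Q_n$, which has very sparse cuts.
Balister, Johnston, Savery and Scott \cite{BJSS} used renormalization and linear programming to prove that $\kappa(p)>0$ for $p\ge0.5847$, but their argument does not identify $\kappa(p)$ for any $p<1$.

We settle the conjecture for every $p$, and we find the formula that replaces it where it first fails.
Put $p_*:=4-2\sqrt3=0.5358\ldots$, and define
\begin{equation}\label{eq:g}
g(p):=\begin{cases}\theta(p),& p_*<p\le1,\\[2pt] 1-\dfrac{(1-p)^2}{p},& 1/2<p\le p_*.\end{cases}
\end{equation}
Theorem~\ref{thm:main} states that $\kappa(p)\le g(p)$ for all $p>1/2$, and that there is a constant $p_0<p_*$ such that $\kappa(p)=g(p)$ for all $p>p_0$.
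In particular, the conjecture is true for $p>p_*$ and false for $1/2<p\le p_*$.
At $p_*$, the function $\kappa$ jumps from $(3\sqrt3-4)/2\approx0.598$ to $(3-\sqrt3)/2\approx0.634$.
The constant $p_0$ comes from a compactness argument, and we do not determine $\kappa(p)$ for $1/2<p\le p_0$.

The number $p_*$ first appeared in a construction of Day, Falgas-Ravry and Hancock \cite{DFH}.
The closest earlier result to ours is \cite[Theorem 2.1]{FP}.
It shows that when two copies of a pseudorandom graph are joined by a perfect matching, $p_*$ is the threshold above which their largest components must be connected.
We need a substitute for pseudorandomness that is available around every vertex of the hypercube, and we obtain it by combining 1-independence with exchangeability.

\subsection{Preliminaries}

We add vertices of $Q_n$ modulo 2 and refer to the elements of $[n]=\{1,\dots,n\}$ as {\em directions}.
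The unit vectors are $e_1,\dots,e_n$, and $e_J=\sum_{a\in J}e_a$.
A {\em square} is a copy of $Q_2$.
An event holds {\em with high probability} if its probability tends to $1$ as $n\to\infty$, uniformly over $\M_p(Q_n)$.
We abbreviate $\theta_*=\theta(p_*)$, and we record that
\[
\theta_*=0.6339\ldots,\qquad \sqrt{p_*}=0.7320\ldots,\qquad \theta_*\sqrt{p_*}=1-p_*=0.4641\ldots.
\]

Besides Hoeffding's inequality \cite{Hoeffding}, we use the following standard results.
\begin{itemize}
\item {\em De Finetti's theorem} \cite[Theorem 1.1]{Kallenberg} has these consequences. If $E_1,E_2,\dots$ are exchangeable events, then $\{c:E_c\text{ occurs}\}$ almost surely has a density, whose mean is $\P(E_1)$. This set is almost surely either empty or of positive density, and $\P(E_1\cap E_2)\ge\P(E_1)^2$.
\item {\em Ryll-Nardzewski's theorem} \cite[Theorem 1.1]{Kallenberg}. An infinite random sequence in a Borel space is exchangeable if all its subsequences have the same law.
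\item {\em Erd\H{o}s's theorem} \cite{Erdos}. For fixed $j,m$ and $\eps>0$ and large $k$, every subset of $[k]^j$ with at least $\eps k^j$ elements contains a product $D_1\times\dots\times D_j$ with all $|D_a|=m$.
\item {\em The product Ramsey theorem} \cite[Section 5.1]{GRS}. Fix $j$, $t$ and a number of colors. If $D_1,\dots,D_j$ are large enough, then for every coloring of $\prod_a\binom{D_a}{t}$ there are $D_a'\subseteq D_a$ of size $2t$ such that $\prod_a\binom{D'_a}{t}$ is monochromatic.
\item {\em Harper's theorem} \cite{Harper} implies that a subset of $Q_n$ whose density is bounded away from $0$ and $1$ has $\Omega(2^n/\sqrt n)$ neighbors outside itself.
\end{itemize}

\subsection{Outline}
In Section~\ref{sec:upper}, we construct the models that give the upper bound.
In Section~\ref{sec:system}, we analyze a system of inequalities from which both $p_*$ and $g$ arise.
In Section~\ref{sec:exch}, we use this system to describe the components of infinite exchangeable models.
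In Section~\ref{sec:transfer}, we transfer that description to the neighborhood of every vertex of $Q_n$.
In Section~\ref{sec:main}, we assemble the local components into a global one, and we discuss values of $p$ close to $1/2$.

\section{Upper bounds on $\kappa(p)$}\label{sec:upper}

The construction below modifies the one in \cite[Section 2.1]{FP}, which in turn builds on \cite{DFH}.
The main change is that the parameters depend on parity.

Split $Q_n$ into a left and a right half according to the first coordinate.
Each vertex has one neighbor in the other half, which we call its {\em partner}.
The {\em type} $t\in\{0,1\}$ of a vertex is the parity of the sum of its last $n-1$ coordinates.
Assign states to the vertices independently, as follows.
A left vertex of type $t$ is red with probability $\alpha_t$, blue with probability $\beta_t$, and blank otherwise.
A right vertex of type $t$ is blue with probability $\xi_t$, and blank otherwise.
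An edge inside a half is open if its endpoints are both red or both blue.
An edge between partners is open unless one is red and the other is blue.
This model is 1-independent, and every edge is open with probability $p$ provided that
\begin{equation}\label{eq:constr}
\alpha_0\alpha_1+\beta_0\beta_1=p,\qquad \xi_0\xi_1=p,\qquad \alpha_0\xi_0=\alpha_1\xi_1=1-p.
\end{equation}

A blank vertex is joined only to its partner.
If we give it the color of its partner, then every component is red, blue, or a pair of blank vertices.
Different pairs of partners are independent, so the proportions of red and blue vertices converge in probability to
\begin{equation}\label{eq:sizes}
\frac14\sum_{t}\alpha_t(2-\xi_t)\qquad\text{and}\qquad\frac14\sum_t\big(\beta_t(2-\xi_t)+\xi_t(2-\alpha_t-\beta_t)\big).
\end{equation}

\begin{proposition}\label{prop:upper}
For $1/2<p\le p_*$, we have $\kappa(p)\le 1-(1-p)^2/p<\theta(p)$.
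\end{proposition}

\begin{proof}
Write $q=1-p$, and let $\alpha_0,\alpha_1$ be the roots of
\[
z^2-\Big(\frac{2q^2}{p}+q\Big)z+\frac{q^2}{p}.
\]
They are real precisely when $2-p\ge2\sqrt p$, that is, when $p\le p_*$.
The polynomial is positive at $q$ and at $1$, and its minimum is attained between these points, so both roots lie in $(q,1)$.
Set $\beta_t=1-\alpha_t$ and $\xi_t=q/\alpha_t$.
Then \eqref{eq:constr} holds, and the proportions in \eqref{eq:sizes} are $q^2/p$ and $1-q^2/p$.
The second is the larger, which gives the first inequality.

For the other inequality, let $\gamma=\sqrt{2p-1}$, so that $0<\gamma\le2-\sqrt3<1/3$. Then
\[
1-\frac{q^2}{p}=1-\frac{(1-\gamma^2)^2}{2(1+\gamma^2)}\le\frac{1+3\gamma^2}{2}<\frac{1+\gamma}{2}=\theta(p).\qedhere
\]
\end{proof}

\section{A system of inequalities}\label{sec:system}

We will see that every obstruction to connectivity leads to a relaxed form of \eqref{eq:constr}.

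\begin{definition}
For $1/2<p<1$, a {\em $p$-system} consists of nonnegative numbers $(\alpha_t,\beta_t,\xi_t,\zeta_t)$, $t\in\{0,1\}$, such that $\alpha_t,\xi_t\ge1/2$, $\alpha_t+\beta_t\le1$, $\xi_t+\zeta_t\le1$, and
\begin{equation}\label{eq:system}
\alpha_0\alpha_1+\beta_0\beta_1\ge p,\qquad \xi_0\xi_1+\zeta_0\zeta_1\ge p,\qquad \alpha_t\xi_t+\beta_t\zeta_t\le1-p\quad(t=0,1).
\end{equation}
\end{definition}

Let $S$ be the $p_*$-system equal to $(\theta_*,1-\theta_*,\sqrt{p_*},0)$ for both values of $t$.
Let $S'$ be the one equal to $(\sqrt{p_*},0,\theta_*,1-\theta_*)$ for both values of $t$.

\begin{lemma}\label{lem:system}
There is no $p$-system for $p>p_*$, and the only $p_*$-systems are $S$ and $S'$.
\end{lemma}

\begin{proof}
Given a $p$-system, define numbers in $[0,1]$ by
\[
s_t=\frac{\alpha_t-\beta_t}{\alpha_t+\beta_t},\qquad r_t=\frac{\xi_t-\zeta_t}{\xi_t+\zeta_t},\qquad s=\sqrt{s_0s_1},\qquad r=\sqrt{r_0r_1}.
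\]
We have $\alpha_0\alpha_1+\beta_0\beta_1=\frac12(\alpha_0+\beta_0)(\alpha_1+\beta_1)(1+s_0s_1)$, and the other expressions in \eqref{eq:system} factor in the same way.
In particular, $s,r\ge\gamma:=\sqrt{2p-1}$.
Dividing the product of the last two expressions by the product of the first two, we get
\begin{equation}\label{eq:chain}
\frac{(1-p)^2}{p^2}\ge\frac{(1+s_0r_0)(1+s_1r_1)}{(1+s^2)(1+r^2)}\ge\frac{(1+sr)^2}{(1+s^2)(1+r^2)}\ge\frac{(1+\gamma)^2}{2(1+\gamma^2)}.
\end{equation}
The last step holds because the third expression equals $\cos^2(\arctan s-\arctan r)$, and it is strict unless $\{s,r\}=\{\gamma,1\}$.
Since $p=(1+\gamma^2)/2$, comparing the two ends of \eqref{eq:chain} gives $\gamma^2-4\gamma+1\ge0$, that is, $p\le p_*$.

If $p=p_*$, then \eqref{eq:chain} holds with equality throughout.
Suppose that $s=\gamma$ and $r=1$.
Then $r_0=r_1=1$, so $\zeta_0=\zeta_1=0$, and equality in the middle step gives $s_0=s_1=\gamma$.
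The first inequality in \eqref{eq:system} now forces $\alpha_t+\beta_t=1$, so that $\alpha_t=\theta_*$.
The remaining inequalities force $\xi_t=\sqrt{p_*}$, and the system is $S$.
The other case gives $S'$.
\end{proof}

Fix $\delta=10^{-3}$, and call two systems {\em close} if corresponding entries differ by at most $\delta$.
By Lemma~\ref{lem:system} and compactness, there is $p_0\in(p_*-\delta,p_*)$ such that every $p$-system with $p\ge p_0$ is close to $S$ or to $S'$.
We keep this $p_0$ for the rest of the paper.

\begin{lemma}\label{lem:optimum}
Let $p_0\le p\le p_*$ and $q=1-p$. Every $p$-system that is close to $S$ satisfies
\[
\sum_t(1-\beta_t)(1-\xi_t)\le\frac{2q^2}{p}-q.
\]
\end{lemma}

\begin{proof}
Let $\omega_t=1-\alpha_t-\beta_t\ge0$. The first inequality in \eqref{eq:system} can be written as
\[
\sum_t(1-\beta_t)\le q+2\alpha_0\alpha_1+\omega_0(1-\beta_1)+\omega_1\alpha_0.
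\]
Subtract $\sum_t(1-\beta_t)\xi_t=\sum_t(\alpha_t+\omega_t)\xi_t$ from both sides.
Closeness to $S$ gives $\xi_0\ge1-\beta_1$ and $\xi_1\ge\alpha_0$, so we can discard the terms involving $\omega_t$.
Writing $\alpha=\sqrt{\alpha_0\alpha_1}$, and similarly $\beta,\xi,\zeta$, we obtain
\begin{equation}\label{eq:reduce}
\sum_t(1-\beta_t)(1-\xi_t)\le q+2\alpha^2-\alpha_0\xi_0-\alpha_1\xi_1\le q+2(\alpha^2-\alpha\xi).
\end{equation}

By \eqref{eq:system} and the Cauchy--Schwarz inequality, $\alpha\xi+\beta\zeta\le q$.
Also $\xi\ge\sqrt{p-\zeta^2}\ge\sqrt p-2\zeta^2$.
With $\hat\alpha=q/\sqrt p$, it follows that $\hat\alpha-\alpha\ge(\beta\zeta-2\zeta^2)/\sqrt p\ge\zeta/4$.
Since $\hat\alpha+\alpha-\sqrt p\ge2\theta_*-\delta-\sqrt{p_*}>1/2$, we have
\[
\Big(\frac{q^2}{p}-q\Big)-(\alpha^2-\alpha\xi)\ge(\hat\alpha-\alpha)(\hat\alpha+\alpha-\sqrt p)-2\zeta^2\ge\frac\zeta8-2\zeta^2\ge0.
\]
The result now follows from \eqref{eq:reduce}.
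\end{proof}

\section{Exchangeable models}\label{sec:exch}

Fix $p>p_0$.
Let $j$ be a large integer, and in particular large enough that $p':=p-j^{-1/2}$ exceeds $p_0$, and exceeds $p_*$ if $p$ does.

Let $H$ be the graph whose vertices are the elements of $\{0,1,2,\dots\}^j$ with at most one zero entry.
A vertex with no zero is a {\em point}, and a vertex with a zero in coordinate $i$ is an {\em $i$-hub}.
Each point is adjacent to the $j$ hubs obtained by replacing one of its entries by zero.
The neighbors of an $i$-hub form an {\em $i$-line}, which we identify with $\{1,2,\dots\}$ when speaking of densities.
Any finite part of $H$ embeds in a hypercube: assign distinct directions to the pairs (coordinate, positive entry), and send a vertex to the sum of the corresponding unit vectors.

Let $F$ be a square.
The Cartesian product $F\times H$ consists of four copies of $H$, called {\em layers}, together with edges between the layers, called {\em rungs}.
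Let $\Sigma$ be the group that permutes finitely many positive entries, separately in each coordinate and simultaneously in all layers.
Throughout this section, $G\in\M_p(F\times H)$ is {\em exchangeable}, meaning that its law is invariant under $\Sigma$.
For a finite set $R$ of vertices, let $\Sigma_R$ be the subgroup fixing every vertex of $R$, and let $\overline R$ be the set of all vertices fixed by $\Sigma_R$.

The next lemma applies equally to the restriction of $G$ to one layer.
Its first part is a version of the Hewitt--Savage zero--one argument.

\begin{lemma}\label{lem:basic}
Let $R$ be a finite set of vertices.
\begin{enumerate}
\item[(a)] Let $Z_1,\dots,Z_k$ be $\Sigma_R$-invariant random variables, where $Z_s$ is almost surely determined by $G[U_s]$. If no vertex of $\overline R$ lies in two of the sets $U_s$, then $Z_1,\dots,Z_k$ are independent. In particular, a $\Sigma_R$-invariant variable determined by $G-\overline R$ is almost surely constant.
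\item[(b)] Let $v,w\in R$ and $Y\subseteq R$, and let $X$ be a set of vertices with infinitely many pairwise disjoint images under $\Sigma_R$. Almost surely, if $v$ and $w$ are connected in $G-Y$, then they are connected in $G-(X\cup Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $E_s$ be an event determined by $Z_s$, and approximate it within $\eps$ by an event determined by $G[V_s]$, where $V_s\subseteq U_s$ is finite.
Every vertex outside $\overline R$ has a positive entry that $R$ does not use in that coordinate.
Choose $\sigma_s\in\Sigma_R$ sending all such entries of $V_s$ to fresh values, different for different $s$.
The sets $\sigma_sV_s$ are pairwise disjoint, so the images of the approximating events are independent.
By invariance, they still approximate the $E_s$ within $\eps$. Now let $\eps\to0$.

For (b), let $X_1,X_2,\dots$ be disjoint images of $X$.
Let $E_s$ be the event that $v$ and $w$ are connected in $G-Y$ but not in $G-(X_s\cup Y)$.
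Each $E_s$ has the same probability as the corresponding event for $X$.
A path meets only finitely many $X_s$, so only finitely many $E_s$ occur, and this probability must be zero.
\end{proof}

\subsection{Majority components}

For $u\in F$, let $w_0^u$ be the point $(1,\dots,1)$ of layer $u$, and let $w_i^u$ be the $i$-hub adjacent to it.
Let $\pi_i^u$ be the probability that $w_0^uw_i^u$ is the only open edge at $w_0^u$ within the layer.
Clearly $\sum_i\pi_i^u\le1$.

\begin{proposition}\label{prop:majority}
Restrict $G$ to a layer $u$, and fix $i$ with $\pi_i^u\le1/j$.
There is a constant $\rho\ge p-1/j>1/2$ such that, almost surely, for every $i$-hub $h$ some component of $G-h$ has density $\rho$ on the line of $h$.
Call the points of the line that lie in this component {\em good}.
Then each point is good with probability $\rho$, and almost surely all good points of the layer are connected.
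\end{proposition}

\begin{proof}
Let $h=w_i^u$, and let $L$ be its line.
We first show that, almost surely, any two points $x,x'\in L$ that are joined to $h$, and that each have a second open edge, are connected in $G-h$.
Say that $k,x,h,x',k'$ is an open path, where $k$ is an $a$-hub, $k'$ is a $b$-hub, and $a,b\ne i$.
If $a=b$, then neither $k$ nor $k'$ uses the entry $1$ in coordinate $a$, and Lemma~\ref{lem:basic}(b) with $R=\{k,k'\}$ and $X=\{h\}$ connects them in $G-h$.
If $a\ne b$, replace the entry $1$ in coordinate $a$ by $c$ throughout the path.
By de Finetti's theorem, the resulting path is almost surely open for some $c\ne1$.
It joins $k$ to a hub $y$ with entry $c$ in coordinate $a$ and entry $0$ in coordinate $b$.
Lemma~\ref{lem:basic}(b) now connects $k$ to $y$ in $G-h$, using coordinate $a$, and it connects $k'$ to $y$ in $G-h$, using coordinate $b$.
This proves the claim.

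By de Finetti's theorem, every component of $G-h$ has a density on $L$.
The supremum $\rho$ of these densities is $\Sigma_{\{h\}}$-invariant, and $\overline{\{h\}}=\{h\}$ within the layer, so $\rho$ is constant by Lemma~\ref{lem:basic}(a).
The points considered in the claim have expected density at least $p-\pi_i^u$, whence $\rho\ge p-1/j$.
By exchangeability, a given point is good with probability $\rho$.

Now let $L'$, with hub $h'$, be an $i$-line that differs from $L$ in a single coordinate $a$.
By Lemma~\ref{lem:basic}(b), the good points of $L$ remain connected in $G-\{h,h'\}$, and so do those of $L'$.
The event that one component of $G-\{h,h'\}$ has density greater than $1/2$ on both lines has probability $0$ or $1$, by Lemma~\ref{lem:basic}(a).
Take $x\in L$ and $x'\in L'$ with a common $a$-hub.
Each of them is good and joined to this hub with probability at least $\rho+p-1>0$.
By de Finetti's theorem, both are with positive probability, so the event has probability $1$.
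Since any two $i$-lines are linked by a chain of such pairs, the proof is complete.
\end{proof}

We fix such an $i$ for each layer, and we denote by $A_u$ the component of the whole of $G$ that contains the good points of layer $u$.
By Lemma~\ref{lem:basic}(a) with $R=\emptyset$, each event $\{A_u=A_v\}$ has probability $0$ or $1$.

\subsection{Independent labels}

Call a hub {\em rich} if it is joined, within its layer, to a point that has a second open edge in the layer.
Call a point {\em rich} if it is joined, within its layer, to a rich hub.
Every good point is rich, as one sees from the first three edges of a path to another good point of its line that avoids the hub of the line.
Define the {\em label} of a vertex $w$ by
\[
\lab(w)=\begin{cases}\{u\in F: w\in A_u\},& w\text{ is rich},\\ *,&\text{otherwise.}\end{cases}
\]
Let $X=\{w_t^u:u\in F,\ 0\le t\le j\}$. Note that $\overline X=X$.

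\begin{lemma}\label{lem:labels}
For $Y\subseteq X$, let $Z_Y$ record $G[Y]$ and the labels of the hubs in $Y$.
If $Y_1,\dots,Y_k\subseteq X$ are pairwise disjoint, then $Z_{Y_1},\dots,Z_{Y_k}$ are independent.
\end{lemma}

\begin{proof}
These variables are $\Sigma_X$-invariant.
By Lemma~\ref{lem:basic}(a), it is enough to show that the label of a hub $h\in X$ is almost surely determined by $G'=G-(X\setminus\{h\})$.

Say that $h$ is an $a$-hub.
By de Finetti's theorem, up to a null event, $h$ is rich exactly when its layer contains an open path $h,x,k$ in which the $a$th entry of $x$ is not $1$.
Here $k$ is a $b$-hub for some $b\ne a$, and the path lies in $G'$.
Let $y$ be a point, in any layer, with no entry equal to $1$.
Neither $k$ nor $y$ uses the entry $1$ in coordinate $a$ or $b$, whereas every vertex of $X$ does.
By Lemma~\ref{lem:basic}(b), if $k$ is connected to $y$, then it is almost surely connected to $y$ in $G-X$.
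Hence, when $h$ is rich, $G'$ determines which of these points $y$ are connected to $h$.
This determines whether $h\in A_v$, because $A_v$ is the unique component with density greater than $1/2$ on a fixed line through $(2,\dots,2)$ in layer $v$.
\end{proof}

The label of $w_0^u$ is a function of $Z_Y$ for $Y=\{w_0^u,\dots,w_j^u\}$.
Thus labels of vertices of $X$ in different layers are independent.
Call $i\in[j]$ {\em typical} if $\pi_i^u\le j^{-1/2}$ for all $u\in F$.
All but at most $4\sqrt j$ values of $i$ are typical.

\begin{lemma}\label{lem:layer}
Let $u\in F$ and let $i$ be typical. Then
\begin{equation}\label{eq:layer}
\sum_{\ell\ne*}\P(\lab(w_0^u)=\ell)\,\P(\lab(w_i^u)=\ell)\ge p'.
\end{equation}
Moreover, the numbers $\mu_t=\P(w_t^u\text{ is rich and lies in }A_u)$ satisfy $\mu_0,\mu_i\ge p'$ and $\mu_0+\mu_i\ge2\theta(p')$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the common label of the rich hubs $w_a^u$, $a\ne i$, that are joined to $w_0^u$, with $\Lambda=*$ if there are none.
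By Lemma~\ref{lem:labels}, $\Lambda$ is independent of $\lab(w_i^u)$.
With probability at least $p-\pi_i^u\ge p'$, the point $w_0^u$ is joined to $w_i^u$ and to another hub, and then $\Lambda=\lab(w_i^u)\ne*$.
Since $\Lambda\ne*$ implies $\Lambda=\lab(w_0^u)$, this proves \eqref{eq:layer}.

It follows that $\mu_0\mu_i+(1-\mu_0)(1-\mu_i)\ge p'$, that is, $(2\mu_0-1)(2\mu_i-1)\ge2p'-1$.
Proposition~\ref{prop:majority} gives $\mu_0\ge p'>1/2$.
Both factors therefore lie in $(0,1]$, and the remaining assertions follow, the last by the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Cut edges}

We say that an edge $uv$ of $F$ is {\em cut} if $A_u\ne A_v$.
For a cut edge, a typical $i$, and $t\in\{0,i\}$, put
\begin{align*}
\alpha_t&=\P(w_t^u\text{ is rich},\ w_t^u\notin A_v), & \beta_t&=\P(w_t^u\text{ is rich},\ w_t^u\in A_v),\\
\xi_t&=\P(w_t^v\text{ is rich},\ w_t^v\in A_v), & \zeta_t&=\P(w_t^v\text{ is rich},\ w_t^v\notin A_v).
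\end{align*}
With $i$ in the role of the index $1$, these numbers form a $p'$-system.
Indeed, Lemma~\ref{lem:layer} gives $\alpha_t,\xi_t\ge1/2$ and the first two inequalities in \eqref{eq:system}.
The last one holds because the ends of the rung $w_t^uw_t^v$ have independent labels, and the rung is closed when exactly one end lies in $A_v$.
We consider two cases.

\medskip
\noindent{\bf Case $p>p_*$.} Here $p'>p_*$, so by Lemma~\ref{lem:system} there are no cut edges.

\medskip
\noindent{\bf Case $p\le p_*$.} Here the system is close to $S$ or to $S'$.
If it is close to $S$, then
\begin{equation}\label{eq:rich}
\P(w_0^u\text{ is rich})\ge1-2\delta,\qquad \P(w_0^v\text{ is rich})\le\sqrt{p_*}+2\delta.
\end{equation}
If it is close to $S'$, the same holds with $u$ and $v$ exchanged.
These two probabilities depend neither on $i$ nor on the order in which we listed the endpoints.
Consequently, for exactly one of the two orders, the system is close to $S$ for every typical $i$.
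We write $u\to v$ when that order is $(u,v)$.

\medskip

\begin{lemma}\label{lem:cutsize}
If $u\to v$ and $i$ is typical, then
\[
\sum_{t\in\{0,i\}}\big(\P(w_t^u\in A_v)+\P(w_t^v\in A_v)\big)\ge4g(p').
\]
\end{lemma}

\begin{proof}
With probability $1-(1-\beta_t)(1-\xi_t)$, some end of the rung $w_t^uw_t^v$ is rich and lies in $A_v$.
In that event, both ends lie in $A_v$ unless the rung is closed.
The term indexed by $t$ is therefore at least $2-2(1-\beta_t)(1-\xi_t)-(1-p')$.
Sum over $t$ and apply Lemma~\ref{lem:optimum}.
\end{proof}

\begin{lemma}\label{lem:square}
Let $u,v,v',u'$ be the vertices of $F$ in cyclic order, and suppose that $u\to v$.
Then $A_{v'}=A_v$, and either
\[
u\to u'\ \text{ and }\ A_{u'}=A_v,\qquad\text{or}\qquad A_{u'}=A_u\ \text{ and }\ u'\to v'.
\]
\end{lemma}

\begin{proof}
Only the points $w_0^u,w_0^v,w_0^{v'},w_0^{u'}$ play a role, and we denote them by $u,v,v',u'$.
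The rung $uv$ is closed with probability at most $1-p_*+\delta$.
It is closed with both ends rich with probability at least $\alpha_0\xi_0\ge1-p_*-2\delta$. Thus $u\to v$ implies
\begin{equation}\label{eq:slack}
\P(v\text{ is not rich and }uv\text{ is closed})\le3\delta.
\end{equation}

Suppose that $vv'$ is cut. By \eqref{eq:rich}, we have $v'\to v$.
Consider the event that $v$ is not rich, $u$ is rich and outside $A_v$, and $v'$ is rich and inside $A_v$.
By Lemma~\ref{lem:labels}, its probability is at least $(1-\sqrt{p_*}-2\delta)(\theta_*-\delta)(1-\theta_*-\delta)>6\delta$.
On this event, one of the rungs $uv$ and $v'v$ is closed, contradicting \eqref{eq:slack}.
Hence $A_{v'}=A_v$.

If $uu'$ is cut, then $u\to u'$ by \eqref{eq:rich}.
The point $u$ lies in $A_u$ with probability greater than $1/2$, and in each of $A_v$ and $A_{u'}$ with probability greater than $1/3$.
So $A_{u'}=A_v$, which is the first alternative.

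If $uu'$ is not cut, then $u'v'$ is cut, and we must rule out $v'\to u'$.
Assume that $v'\to u'$, and let $A=A_u=A_{u'}$.
We split the event that the rung $uu'$ is open into three parts.
\begin{itemize}
\item The part where $u$ is not rich has probability at most $2\delta$.
\item If $u$ and $u'$ are both rich, then either $u'\notin A$ or both lie in $A$. This part has probability at most $\delta+(\theta_*+\delta)(\sqrt{p_*}+\delta)\le1-p_*+3\delta$.
\item In the remaining part, $u$ is rich and $u'$ is not. Independently of the labels of $u,u'$ and of the rung $uu'$, the point $v'$ is rich and inside $A$ with probability at least $1/3$, and rich and outside $A$ with probability at least $1/3$. So with conditional probability at least $1/3$, the points $u$ and $v'$ lie in different components, and then $u'v'$ is closed. By \eqref{eq:slack} applied to $v'\to u'$, this part has probability at most $9\delta$.
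\end{itemize}
The total is at most $1-p_*+14\delta<1/2$, a contradiction.
\end{proof}

\section{From exchangeable models to the hypercube}\label{sec:transfer}

Take a copy of $F$ in $Q_n$ and a list $d_1,\dots,d_j$ of distinct directions not used by it, and let $J=\{d_1,\dots,d_j\}$.
We identify $w_0^u$ with $u+e_J$ and $w_i^u$ with $u+e_{J\setminus\{d_i\}}$.
The components of a subgraph of $Q_n$ then induce a partition of $X$.

Given a function $\psi$ from partitions of $X$ to $[0,2]$, let $\psi_*(\Pi)$ be the minimum of $\psi$ over all coarsenings of $\Pi$, including $\Pi$ itself.
Note that $\psi_*\le\psi$, and that adding open edges cannot decrease $\psi_*$.
The use of Ramsey's theorem in the next proof is a standard way to extract symmetric subarrays; see, for example, \cite{DTV}.

\begin{proposition}\label{prop:transfer}
Suppose that $\E\psi_*\ge c$ for every exchangeable model in $\M_p(F\times H)$, and let $\eps>0$.
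For $G\in\M_p(Q_n)$, with high probability the following holds for every copy of $F$: the average of $\psi$ over all lists $d_1,\dots,d_j$ is at least $c-\eps$.
\end{proposition}

\begin{proof}
Fix a copy of $F$. For a set $K$ of $k$ other directions, let
\[
V_K=\{u+e_I:\ u\in F,\ I\subseteq K,\ |I|\in\{j-1,j\}\}.
\]
Let $Y_K$ be the average, over the lists drawn from $K$, of $\psi_*$ evaluated on the components of $G[V_K]$.
We claim that, for some $k$ that does not depend on $n$ or on the model, we always have $\E Y_K\ge c-\eps/2$.

Otherwise, for arbitrarily large $k$ there is a model in which a fraction at least $\eps/8$ of the lists have $\E\psi_*<c-\eps/4$.
By Erd\H{o}s's theorem, these lists contain arbitrarily large products $D_1\times\dots\times D_j$, and the sets $D_a$ are necessarily disjoint.
Let $H_t$ be the part of $H$ with entries at most $t$.
A choice of $t$ elements from each $D_a$, taken in increasing order, gives a copy of $F\times H_t$ in $V_K$.
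By the product Ramsey theorem, we can shrink each $D_a$ to size $2t$ so that the laws of $G$ on all these copies are within $1/t$ of each other in total variation.
Keep the model on $F\times H_t$ given by the first $t$ elements of each $D_a$.
Any subset of these $t$ elements is an initial segment of some $t$-subset of $D_a$.
Hence, for $s\le t$, all restrictions of this model to $s$ positive entries in each coordinate have laws within $1/t$ of each other.

Letting $t\to\infty$ along a subsequence, we obtain a model in $\M_p(F\times H)$ whose law does not change when we pass to a subsequence of the positive entries of any coordinate.
Fix a coordinate, and let the $s$th term of a sequence record the edges whose endpoints have entries in $\{0,s\}$ in that coordinate.
Ryll-Nardzewski's theorem, applied to these sequences, shows that the model is exchangeable.
By monotonicity, it satisfies $\E\psi_*\le c-\eps/4$ when components are computed in $F\times H_t$, for each $t$.
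The partition of $X$ stabilizes as $t\to\infty$, so the same bound holds in $F\times H$.
This contradiction proves the claim.

For large $n$, choose a prime $P\ge k$ with $P=\Omega(n)$ and $kP\le n-2$.
The sets $\{(a,ab+b'):a\in[k]\}$, for $b,b'\in\mathbb Z_P$, are $P^2$ subsets of $[k]\times\mathbb Z_P$, any two of which share at most one element.
Under any injection of $[k]\times\mathbb Z_P$ into the available directions, they become sets $K$ for which the $V_K$ are disjoint, so that the $Y_K$ are independent.
The average $\overline Y$ of all the $Y_K$ is the mean, over these injections, of averages of $P^2$ independent variables.
As in Hoeffding's treatment of $U$-statistics \cite{Hoeffding}, convexity of the exponential function gives
\[
\P(\overline Y<c-\eps)\le\exp(-\eps^2P^2/8).
\]
The average of $\psi$ is at least $\overline Y$, and there are at most $n^22^n$ copies of $F$, so a union bound completes the proof.
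\end{proof}

We now define finite substitutes for $A_u$ and for the relation $\to$.
For $x\in Q_n$ and a $j$-set $J\subseteq[n]$, let $N(x,J)=\{x+e_{J\setminus\{a\}}:a\in J\}$.
If some component of $G$ contains more than half of $N(x,J)$, we denote it by $m(x,J)$, and we denote the fraction that it contains by $r(x,J)$.
For adjacent $x$ and $z$, we write $x\to_Jz$ if $m(x,J)$ and $m(z,J)$ are defined and distinct, and $r(x,J)<r(z,J)$.

\begin{definition}
A square of $Q_n$ is {\em tame for $J$} if it uses no direction in $J$ and the following hold.
\begin{enumerate}
\item[(T1)] At each of its vertices $u$, the component $m(u,J)$ is defined and $r(u,J)>1/2+1/j$.
\item[(T2)] On each of its edges $uv$ with $m(u,J)\ne m(v,J)$, we have $|r(u,J)-r(v,J)|>2/j$.
\item[(T3)] If $u,v,v',u'$ are its vertices in any cyclic order and $u\to_Jv$, then $m(v',J)=m(v,J)$. Moreover, either $u\to_Ju'$ and $m(u',J)=m(v,J)$, or $m(u',J)=m(u,J)$ and $u'\to_Jv'$.
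\end{enumerate}
\end{definition}

To measure the size of a component $C$, put
\[
s(x,J,C)=\frac12\,\mathbf 1\{x+e_J\in C\}+\frac{|N(x,J)\cap C|}{2j},
\]
with the value $0$ when $C$ is undefined. For adjacent $x$ and $z$, put
\[
\phi(x,z,J)=\begin{cases}s(x,J,m(z,J))+s(z,J,m(z,J)),& x\to_Jz,\\ 2,&\text{otherwise.}\end{cases}
\]
We write $\P_J$ and $\E_J$ for probability and expectation over a uniform $j$-set $J$, with $G$ held fixed.

\begin{proposition}\label{prop:local}
Let $p>p_0$ and $\eps>0$, and let $j$ be sufficiently large.
For $G\in\M_p(Q_n)$, with high probability
\begin{enumerate}
\item[(i)] every square is tame for all but a fraction at most $j^{-4}$ of the sets $J$;
\item[(ii)] $\E_J\,s(x,J,m(x,J))\ge\theta(p)-\eps$ for every $x$;
\item[(iii)] $\E_J\,\phi(x,z,J)\ge2g(p)-\eps$ for all adjacent $x$ and $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the notions above depend only on the induced partition of $X$, and they make sense for any partition of $X$, with blocks in place of components.
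We drop $J$ from the notation in that setting.
A fraction $O(1/n)$ of the sets $J$ meet the directions of a given square.
By Proposition~\ref{prop:transfer}, it is therefore enough to prove the corresponding bounds on $\E\psi_*$ in an exchangeable model, with errors $j^{-4}/2$ and $\eps/2$.

Let $E$ be the event that the following hold.
For every $u\in F$, more than $j/2+1$ of the hubs $w_i^u$ lie in $A_u$.
Whenever $u\to v$, at least $0.35j$ of the hubs $w_i^u$ and at least $0.7j$ of the hubs $w_i^v$ lie in $A_v$.
The labels of the hubs are independent by Lemma~\ref{lem:labels}.
For typical $i$, the relevant labels have probabilities at least $p'$, $1-\theta_*-\delta$ and $\sqrt{p_*}-\delta$, respectively.
By Hoeffding's inequality, $\P(E)\ge1-e^{-\Omega(j)}$, uniformly over the models.

Suppose that $E$ occurs, and take any coarsening of the partition of $X$ into components.
Then $m(u)$ is the block containing $A_u\cap X$, and (T1) holds.
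If $m(u)\ne m(v)$ for adjacent $u$ and $v$, then $uv$ is cut, say $u\to v$, and we have $r(u)\le0.65$ and $r(v)\ge0.7$.
This proves (T2).
It also shows that the relation defined by the partition holds from $u$ to $v$ exactly when $u\to v$ and $m(u)\ne m(v)$.
Thus (T3) follows from Lemma~\ref{lem:square}, and we obtain (i).

For (ii), on $E$ we have $s(u,m(u))\ge s(u,A_u)$ in every coarsening.
By Lemma~\ref{lem:layer}, $\E\,s(u,A_u)\ge(1-4/\sqrt j)\,\theta(p')$.

For (iii), if $u\to v$ fails, then on $E$ we have $\phi(u,v)=2$ in every coarsening.
If $u\to v$, then $p\le p_*$, and on $E$ we have $\phi(u,v)\ge s(u,A_v)+s(v,A_v)$ in every coarsening.
By Lemma~\ref{lem:cutsize}, this sum has mean at least $2(1-4/\sqrt j)\,g(p')$.
Since $\theta(p')\to\theta(p)$ and $g(p')\to g(p)$ as $j\to\infty$, the proof is complete.
\end{proof}

\section{The largest component}\label{sec:main}

\begin{theorem}\label{thm:main}
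Let $g$ be as in \eqref{eq:g}.
Then $\kappa(p)\le g(p)$ for all $p>1/2$, and there is $p_0<4-2\sqrt3$ such that $\kappa(p)=g(p)$ for all $p>p_0$.
In particular, for $p>1/2$ we have $\kappa(p)=(1+\sqrt{2p-1})/2$ if and only if $p>4-2\sqrt3$.
\end{theorem}

\begin{proof}
In view of the two-state model and Proposition~\ref{prop:upper}, it remains to prove that $\kappa(p)\ge g(p)$ for $p>p_0$.
Fix $0<\eps<1/100$, take $j$ large, and set $\tau=\eps/j$ and $\eta=j^{-4}$.
Let $G$ be any subgraph of $Q_n$ that satisfies the conclusions of Proposition~\ref{prop:local}.
We show that $G$ has a component with at least $(g(p)-17\eps-o(1))2^n$ vertices.

\medskip
\noindent{\bf Ordinary vertices.}
Call an ordered pair $(x,z)$ of adjacent vertices {\em heavy} if $\P_J(x\to_Jz)\ge\tau$.
Two neighbors $x,x'$ of $z$ lie in a square with $z$, and so (T3) gives
\begin{equation}\label{eq:disjoint}
\P_J(x\to_Jz\text{ and }x'\to_Jz)\le\eta.
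\end{equation}
If $D=\lceil2/\tau\rceil$ heavy pairs ended at $z$, Bonferroni's inequality would give $1\ge D\tau-\binom D2\eta$, which is false for large $j$.
Hence there are at most $D2^n$ heavy pairs.
Call a vertex {\em ordinary} if it belongs to fewer than $\tau n$ of them.
Then only $O(2^n/n)$ vertices are not ordinary.

By Harper's theorem, the subgraph of $Q_n$ induced by the ordinary vertices has a component $U$ with $|U|=(1-o(1))2^n$.
Otherwise some union of its components would have density bounded away from $0$ and $1$, but only $O(2^n/n)$ outside neighbors.

\medskip
\noindent{\bf Changing the set $J$.}
Let $x$ be ordinary, and let $z$ be any neighbor of $x$.
We claim that, if $J$ and $J'$ are independent and uniform, then with probability at least $1-8\eps$,
\begin{equation}\label{eq:stable}
m(x,J)=m(x,J'),\quad\text{and}\quad x\to_Jz\ \text{ implies }\ x\to_{J'}z\text{ and }m(z,J)=m(z,J').
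\end{equation}

Suppose first that $J$ is uniform and $J'=(J\setminus\{a\})\cup\{b\}$, for uniform $a\in J$ and $b\notin J$.
Since $x$ is ordinary, (T1) and (T2) show that each of the equalities
\begin{equation}\label{eq:uncut}
m(x,J)=m(x+e_b,J),\qquad m(x,J')=m(x+e_a,J')
\end{equation}
fails with probability at most $3\tau+\eta+o(1)$.
Except with a further probability $2\eta+o(1)$, the square through $z,x,x+e_b$ is tame for $J$ and the square through $z,x,x+e_a$ is tame for $J'$.
Assume that all of this holds.

The sets $N(x+e_b,J)$ and $N(x+e_a,J')$ have $j-1$ elements in common, and so do $N(z+e_b,J)$ and $N(z+e_a,J')$.
By (T1),
\[
m(x+e_b,J)=m(x+e_a,J'),\qquad m(z+e_b,J)=m(z+e_a,J'),
\]
and the corresponding values of $r$ differ by at most $1/j$.
With \eqref{eq:uncut}, this gives $m(x,J)=m(x,J')$.
If $x\to_Jz$, then (T3) and \eqref{eq:uncut} give $x+e_b\to_Jz+e_b$ and $m(z+e_b,J)=m(z,J)$.
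By (T2), it follows that $x+e_a\to_{J'}z+e_a$.
A second use of (T3) and \eqref{eq:uncut} gives $x\to_{J'}z$ and $m(z,J')=m(z+e_a,J')$.
So \eqref{eq:stable} holds for a single exchange, except with probability $6\tau+4\eta+o(1)\le7\tau$.
Two independent sets are disjoint with probability $1-o(1)$, and they are then linked by $j$ such exchanges, performed in random order.
The claim follows.

\medskip
\noindent{\bf Exits.}
By \eqref{eq:stable}, each ordinary $x$ has a component $M(x)$ with $\P_J(m(x,J)=M(x))\ge1-8\eps$.
For a neighbor $z$ and a component $B$, let $w_B=\P_J(x\to_Jz,\ m(z,J)=B)$.
Again by \eqref{eq:stable}, $\sum_Bw_B(1-w_B)\le8\eps$.
If $w_B>1/2$ for some $B$, then $w_B\ge1-16\eps$, and we call $z$ an {\em exit} of $x$ {\em into $B$}.
If $z$ is not an exit, then $\P_J(x\to_Jz)\le16\eps$.

We need three facts, each obtained by choosing one set $J$ for which the relevant relations hold and the relevant square is tame.
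By (T3), all exits of $x$ lead into the same component.
By \eqref{eq:disjoint}, no vertex is an exit of two different vertices.
Finally, an ordinary vertex that is an exit has no exit of its own, because (T3) and the asymmetry of $\to_J$ exclude $x\to_Jz\to_Jz'$.

For ordinary $x$, let $\Gamma(x)$ be the component into which its exits lead, or $M(x)$ if it has no exit.
We claim that $\Gamma(x)=\Gamma(x')$ whenever $x$ and $x'$ are ordinary and adjacent.
Suppose that neither has an exit.
Since $48\eps+\eta<1$, there is a set $J$ such that $m(x,J)=M(x)$, $m(x',J)=M(x')$, neither $x\to_Jx'$ nor $x'\to_Jx$ holds, and a fixed square through $x$ and $x'$ is tame.
By (T2), $M(x)=M(x')$.

Now suppose that $x$ has an exit $z$ into $B$.
If $x'$ is an exit of $x$, then $x'$ has no exit, and $\Gamma(x')=M(x')=B$.
If not, let $z'$ be the fourth vertex of the square through $z,x,x'$.
For a fraction at least $1-32\eps-\eta>1/2$ of the sets $J$, this square is tame, $x\to_Jz$ with $m(z,J)=B$, and $x\to_Jx'$ fails.
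For these sets, (T3) gives $x'\to_Jz'$ and $m(z',J)=B$.
So $z'$ is an exit of $x'$ into $B$, and the claim is proved.

\medskip
\noindent{\bf Counting.}
It follows that $\Gamma(x)$ equals a single component $\Gamma$ for all $x\in U$.
Let $\sigma(x)=\E_J\,s(x,J,\Gamma)$, and note that $\sum_{x\in Q_n}\sigma(x)=|\Gamma|$.
If $x\in U$ has no exit, then $M(x)=\Gamma$, and Proposition~\ref{prop:local}(ii) gives
\[
\sigma(x)\ge\theta(p)-9\eps\ge g(p)-9\eps.
\]
If $x\in U$ has an exit, choose one and call it $z(x)$. Since $\phi\le2$, Proposition~\ref{prop:local}(iii) gives
\[
\sigma(x)+\sigma(z(x))\ge2g(p)-33\eps.
\]
By the facts about exits, the pairs $\{x,z(x)\}$ are disjoint.
Summing over these pairs and over the vertices of $U$ that they do not cover, we obtain $|\Gamma|\ge(g(p)-17\eps)|U|$.
As $\eps$ was arbitrary, $\kappa(p)\ge g(p)$.
\end{proof}

\subsection{Values of $p$ close to $1/2$}

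The second formula in \eqref{eq:g} does not give $\kappa(p)$ on all of $(1/2,p_*]$.
To see this, use the construction of Section~\ref{sec:upper} with
\[
\alpha_t=\frac{1-p}{\sqrt p},\qquad\beta_t=\sqrt{\frac{2p-1}{p}},\qquad\xi_t=\sqrt p.
\]
These values satisfy \eqref{eq:constr}, and $\alpha_t+\beta_t\le1$ when $p$ is close to $1/2$.
As $p$ decreases to $1/2$, both proportions in \eqref{eq:sizes} tend to $(2\sqrt2-1)/4\approx0.457$, whereas $g(p)$ tends to $1/2$.
Thus, for $p$ slightly above $1/2$, there need not even be a component containing half of the vertices.

Our argument does not extend to this range, because Lemmas~\ref{lem:optimum} and~\ref{lem:square} rely on every cut edge being close to the critical system $S$.
We leave open the problem of finding the least admissible $p_0$, and of determining $\kappa(p)$ below it.

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. (1982). Largest random component of a $k$-cube. {\it Combinatorica}, {\bf 2}:1--7.

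\bibitem{BB} P. Balister and B. Bollob\'as. (2012). Critical probabilities of 1-independent percolation models. {\it Combin. Probab. Comput.}, {\bf 21}:11--22.

\bibitem{BBW} P. Balister, B. Bollob\'as and M. Walters. (2005). Continuum percolation with steps in the square or the disc. {\it Random Structures and Algorithms}, {\bf 26}:392--403.

\bibitem{BJSS} P. Balister, T. Johnston, M. Savery and A. Scott. (2022). Improved bounds for 1-independent percolation on $\mathbb Z^n$. \texttt{arXiv:2206.12335}.

\bibitem{DFH} A.N. Day, V. Falgas-Ravry and R. Hancock. (2020). Long paths and connectivity in 1-independent random graphs. {\it Random Structures and Algorithms}, {\bf 57}:1007--1049.

\bibitem{DTV} P. Dodos, K. Tyros and P. Valettas. (2021). Decompositions of finite high-dimensional random arrays. \texttt{arXiv:2102.11102}.

\bibitem{Erdos} P. Erd\H{o}s. (1964). On extremal problems of graphs and generalized graphs. {\it Israel J. Math.}, {\bf 2}:183--190.

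\bibitem{FP} V. Falgas-Ravry and V. Pfenninger. (2023). 1-independent percolation on $\mathbb Z^2\times K_n$. {\it Random Structures and Algorithms}, {\bf 62}(4):887--910. Numbering as in \texttt{arXiv:2106.08674}.

\bibitem{GRS} R.L. Graham, B.L. Rothschild and J.H. Spencer. (1990). {\it Ramsey Theory}, second edition. Wiley, New York.

\bibitem{Harper} L.H. Harper. (1966). Optimal numberings and isoperimetric problems on graphs. {\it J. Combin. Theory}, {\bf 1}:385--393.

\bibitem{Hoeffding} W. Hoeffding. (1963). Probability inequalities for sums of bounded random variables. {\it J. Amer. Statist. Assoc.}, {\bf 58}:13--30.

\bibitem{Kallenberg} O. Kallenberg. (2005). {\it Probabilistic Symmetries and Invariance Principles}. Springer, New York.

\end{thebibliography}
\end{document}
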